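\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,centering,total={170mm,240mm}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple,urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{An elementary construction of proper affine actions of hyperbolic groups on $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperbolic groups are known to act properly, by uniformly Lipschitz affine maps, on subspaces of $L^1$. We give a short proof that uses only the four-point inequality and the finiteness of balls. The action is on the whole of $\ell^1$ and has undistorted orbits. Its cocycle is defined by a recursion on the group and estimated by induction.
\end{abstract}

\maketitle

\section{Introduction}

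Vergara proved that every hyperbolic group admits a proper uniformly Lipschitz affine action on a subspace of an $L^1$ space \cite[Theorem 1.2]{Ver}. The purpose of this note is to derive that theorem directly from the definition of hyperbolicity.

Let $\pi$ be a representation of a group $\Gamma$ on a Banach space $E$. A \emph{cocycle} for $\pi$ is a map $b:\Gamma\to E$ such that
\begin{align*}
b(sx)=\pi(s)b(x)+b(s),\quad\forall s,x\in\Gamma.
\end{align*}
The pair $(\pi,b)$ determines the affine action $s\cdot v=\pi(s)v+b(s)$. This action is uniformly Lipschitz when $\sup_s\|\pi(s)\|<\infty$. It is then proper when $\{s:\|b(s)\|\leq r\}$ is finite for every $r$, and has unbounded orbits when $b$ is unbounded.

Suppose that $\Gamma$ is finitely generated, with identity $e$ and left-invariant word metric $d$, and put $|x|=d(e,x)$. Balls are finite, so we can list the elements of $\Gamma$ in order of non-decreasing length, breaking ties arbitrarily. We write $y\prec x$ if $y$ comes strictly before $x$ in the list. For $R\geq1$ and $x\neq e$, let
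\begin{align*}
A_x=\{z\in\Gamma : z\prec x,\ d(x,z)\leq R\}.
\end{align*}
Our criterion asks for a random step from $x$ into $A_x$ with the following property: for every earlier point $y$, the step either approaches $y$ on average or has a definite chance of landing on $y$.

\begin{thm}\label{Thm_crit}
Let $R\geq 1$ and $C\geq 0$. Suppose that for each $x\neq e$ there is a probability measure $\mu_x$ on $A_x$ such that
\begin{align}\label{drift}
\sum_{z}\mu_x(z)\,d(z,y)\leq d(x,y)-1+C\mu_x(y),\quad\forall y\prec x.
\end{align}
Then $\Gamma$ has a representation $\pi$ on $\ell^1(\Gamma\setminus\{e\})$ with a cocycle $b$ such that
\begin{align*}
\|\pi(s)\|\leq R+C\quad\text{and}\quad |s|/R\leq\|b(s)\|_1\leq |s|+C,\quad\forall s\in\Gamma.
\end{align*}
\end{thm}

In a hyperbolic group it suffices to step towards $e$ with probability $3/4$, and to choose a uniform point of $A_x$ otherwise. This gives the main result, which contains \cite[Theorem 1.2]{Ver} because $\ell^1$ is the $L^1$ space of a counting measure.

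\begin{thm}\label{Thm_hyp}
Every hyperbolic group $\Gamma$ has a proper uniformly Lipschitz affine action on $\ell^1(\Gamma\setminus\{e\})$. Its orbit maps are quasi-isometric embeddings.
\end{thm}

Only the proof is new. The argument of \cite{Ver} combines Mineyev's bicombing \cite{Min} with embeddings between $L^1$ and Hilbert space. Dru\c{t}u and Mackay \cite{DruMac} used quasi-cocycles to obtain undistorted actions on $\ell^1$ in the residually finite case. Gartland \cite[Theorem E]{Gar} removed that hypothesis, using the Bonk--Schramm theorem and stochastic embeddings into trees. Gartland, Vergara and Zheng \cite[Theorems B and C]{GVZ} then obtained proper actions on $\ell^1$ from Property A, and on subspaces of $L^1$ from coarse embeddability. The latter gives a short route to Vergara's theorem, but it needs a coarse embedding of the group, a rescaling lemma, and the criterion of \cite{Ver2} in terms of conditionally negative definite kernels. We use none of these results.

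The closest earlier construction is due to Gartland and Zheng \cite{GarZhe}, who obtain actions on $\ell^p$ for a range of $p$. Their cocycle, like ours, is the Green function of a Markov chain that moves towards a base point. Their chain lives on a Euclidean dyadic filling of $\partial\Gamma$, which then has to be compared with $\Gamma$. Our contribution is a chain on $\Gamma$ itself, together with the inequality \eqref{drift}. These reduce the main estimate to an induction in which only the later of two points moves.

Several other ingredients have precedents. Moving the farthest point towards $e$ is Rips's device for contracting the Rips complex; see \cite[III.$\Gamma$.3]{BriHae}. Averaging to make nearby paths merge goes back to \cite{Min}. Combining a drift and a merging probability in a single distance is familiar from \cite{HaiMat}. Related bases of Lipschitz-free spaces appear in \cite{DouKau} and \cite{MedTre}.

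For completeness we also treat the companion result \cite[Theorem 1.3]{Ver}. It plays no part in Theorem \ref{Thm_hyp}, and we claim no novelty for its proof, which quotes a theorem of Bestvina and Fujiwara and applies a scalar version of the construction in \cite{DruMac}.

\begin{thm}\label{Thm_acyl}
If $\Gamma$ is acylindrically hyperbolic, then some uniformly Lipschitz affine action of $\Gamma$ on a closed subspace of an $\ell^1$ space has unbounded orbits.
\end{thm}

\subsection*{Organisation of the paper}
Theorems \ref{Thm_crit} and \ref{Thm_hyp} are proved in Sections \ref{S_crit} and \ref{S_hyp}, which are self-contained. Section \ref{S_acyl} deals with Theorem \ref{Thm_acyl}.

\section{A sufficient condition for actions on $\ell^1$}\label{S_crit}

We write $\delta_x$ for the indicator function of $\{x\}$.

\begin{proof}[Proof of Theorem \ref{Thm_crit}]
Let $W\subset\ell^1(\Gamma\setminus\{e\})$ be the dense subspace of finitely supported functions. Define $b:\Gamma\to W$ recursively along $\prec$ by
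\begin{align}\label{def_b}
b(e)=0,\qquad b(x)=\delta_x+\sum_z\mu_x(z)\,b(z)\quad(x\neq e).
\end{align}
Each $b(x)$ is non-negative, and $|z|\geq|x|-R$ for $z\in A_x$. Hence $\|b(x)\|_1\geq|x|/R$, by induction:
\begin{align*}
\|b(x)\|_1=1+\sum_z\mu_x(z)\|b(z)\|_1\geq 1+\frac{|x|-R}{R}=\frac{|x|}{R}.
\end{align*}

Next we show that
\begin{align}\label{lip}
\|b(x)-b(y)\|_1\leq d(x,y)+C,\quad\forall x,y\in\Gamma.
\end{align}
This is trivial if $x=y$. Let $y\prec x$, and assume inductively that \eqref{lip} holds for all pairs of points preceding $x$. Then \eqref{def_b} and \eqref{drift} give
\begin{align*}
\|b(x)-b(y)\|_1&\leq 1+\sum_{z\neq y}\mu_x(z)\|b(z)-b(y)\|_1\\
&\leq 1+\sum_z\mu_x(z)\,d(z,y)+C\bigl(1-\mu_x(y)\bigr)\leq d(x,y)+C.
\end{align*}
This proves \eqref{lip}. In particular, $\|b(x)\|_1\leq|x|+C$.

For $x\neq e$, the function $b(x)-\delta_x$ is supported on points preceding $x$. The family $(b(x))_{x\neq e}$ is therefore a linear basis of $W$, and we can define linear maps $\pi(s):W\to W$ by
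\begin{align*}
\pi(s)b(x)=b(sx)-b(s).
\end{align*}
This formula also holds for $x=e$, and it is the cocycle identity. Moreover, $\pi(e)$ is the identity and $\pi(s)\pi(t)b(x)=b(stx)-b(st)=\pi(st)b(x)$, so $\pi$ is a representation.

Finally, \eqref{def_b} says that $\delta_x=\sum_z\mu_x(z)\bigl(b(x)-b(z)\bigr)$. Since $d(sx,sz)\leq R$ for $z\in A_x$, the estimate \eqref{lip} yields
\begin{align*}
\|\pi(s)\delta_x\|_1\leq\sum_z\mu_x(z)\|b(sx)-b(sz)\|_1\leq R+C,\quad\forall x\neq e.
\end{align*}
Thus $\pi$ extends to a representation on $\ell^1(\Gamma\setminus\{e\})$ with $\|\pi(s)\|\leq R+C$ for all $s$.
\end{proof}

\section{From the four-point inequality to affine actions on $\ell^1$}\label{S_hyp}

We use Gromov's definition of hyperbolicity (see \cite[III.H.1]{BriHae}): there is an integer $\kappa\geq0$ such that, for all $w,x,y,z\in\Gamma$,
\begin{align}\label{four}
d(w,y)+d(x,z)\leq\max\{d(w,x)+d(y,z),\ d(w,z)+d(x,y)\}+\kappa.
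\end{align}

\begin{proof}[Proof of Theorem \ref{Thm_hyp}]
Set $L=3\kappa+4$, $R=2L$ and $C=4N(R+1)$, where $N$ is the number of elements in a closed ball of radius $R$. For $x\neq e$, choose a vertex $x'$ on a geodesic from $x$ to $e$ with $d(x,x')=\min\{L,|x|\}$. Then $|x'|<|x|$, so $x'\in A_x$. Define
\begin{align*}
\mu_x=\frac34\,\delta_{x'}+\frac{1}{4\,\#A_x}\sum_{z\in A_x}\delta_z.
\end{align*}
By Theorem \ref{Thm_crit}, we only have to check \eqref{drift}. Fix $y\prec x$, and note that $d(z,y)\leq d(x,y)+R$ for every $z\in A_x$.

If $d(x,y)\leq R$, then $y\in A_x$. Hence $C\mu_x(y)\geq C/(4N)=R+1$, and \eqref{drift} follows.

Suppose that $d(x,y)>R=2L$. Since $|y|\leq|x|$, we have $|x|>L$, so $d(x,x')=L$ and $|x'|=|x|-L$. Applying \eqref{four} with $w=x'$ and $z=e$, we get
\begin{align*}
d(x',y)+|x|\leq\max\{L+|y|,\ |x|-L+d(x,y)\}+\kappa=|x|-L+d(x,y)+\kappa.
\end{align*}
Therefore
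\begin{align*}
\sum_z\mu_x(z)\,d(z,y)\leq\frac34\bigl(d(x,y)-L+\kappa\bigr)+\frac14\bigl(d(x,y)+2L\bigr)=d(x,y)-1,
\end{align*}
and \eqref{drift} holds in this case too.
\end{proof}

\begin{rmk}
The proof also recovers Gartland's theorem \cite{Gar} that the Lipschitz-free space of an infinite hyperbolic group is isomorphic to $\ell^1$. By \eqref{lip}, the map $b$ is $(C+1)$-Lipschitz, so it induces a bounded operator from the free space to $\ell^1(\Gamma\setminus\{e\})$. By \eqref{def_b}, its inverse is $\delta_x\mapsto\delta_x-\mu_x$, which has norm at most $R$.
\end{rmk}

\section{From quasimorphisms to affine actions on $E\subset\ell^1$}\label{S_acyl}

Every acylindrically hyperbolic group has an unbounded quasimorphism; see \cite[Theorem 7]{BesFuj} and \cite[\S 8]{Osi}. This means an unbounded map $\varphi:\Gamma\to\R$ for which there is a constant $D$ with $|\varphi(sx)-\varphi(s)-\varphi(x)|\leq D$ for all $s,x\in\Gamma$.

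\begin{proof}[Proof of Theorem \ref{Thm_acyl}]
Let $E=\{(v,t)\in\ell^1(\Gamma)\oplus_1\R:\sum_xv(x)=0\}$, and put
\begin{align*}
\pi(s)(v,t)&=\Bigl(v(s^{-1}\,\cdot\,),\ t+\sum_xv(x)\bigl(\varphi(sx)-\varphi(x)\bigr)\Bigr),\\
b(s)&=\bigl(\delta_s-\delta_e,\ \varphi(s)-\varphi(e)\bigr).
\end{align*}
The differences of $\varphi$ telescope, so $\pi$ is a representation and $b$ is a cocycle. As $v$ has sum zero, subtracting $\varphi(s)$ from each $\varphi(sx)-\varphi(x)$ leaves the sum above unchanged. Hence $\|\pi(s)\|\leq 1+D$. The cocycle is unbounded because $\varphi$ is.
\end{proof}

\end{document}
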